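\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Sharp maximal estimates for averages over triangles in $\mathbb R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bilinear maximal function, triangle averaging operator, transversality, local smoothing}
\subjclass[2020]{42B25}

\begin{document}

\begin{abstract}
We determine, up to the boundary, the range of $L^p\times L^q\to L^r$ boundedness of the maximal triangle averaging operator in the plane. With $1/r=1/p+1/q$, it is bounded if $2/p+1/q$ and $1/p+2/q$ are both less than $1$, and unbounded if one of them exceeds $1$. In particular, the range $p,q>2$ predicted by the linear theory is false. The proof combines a weighted bilinear estimate for transversal arcs with $L^4$ local smoothing. We also find the sharp $L^p$ improving range of the local maximal operator.
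\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ and let $u,v\in\R^d$ be nonzero. We consider the bilinear averaging operator
\[
\mathcal T_t(f,g)(x)=\int_{SO(d)} f(x+tRu)\,g(x+tRv)\,dR,\qquad t>0,
\]
where $dR$ is the Haar probability measure. If $u,v$ are linearly independent, this is an average over the triangles with apex $x$ that are congruent to the triangle $0,tu,tv$. It is carried by a submanifold of codimension $3$ in $\R^{2d}$. The model case is the equilateral triangle, $|u|=|v|=|u-v|=1$.

\subsection*{Maximal estimates}
Set $\mathcal M(f,g)=\sup_{t>0}|\mathcal T_t(f,g)|$. We study the estimate
\begin{equation}\label{est-global}
\|\mathcal M(f,g)\|_{L^r(\R^d)}\le C\|f\|_{L^p(\R^d)}\|g\|_{L^q(\R^d)},\qquad f,g\in C_c(\R^d),
\end{equation}
for $1\le p,q\le\infty$. Scaling forces $1/r=1/p+1/q$.

When $g\equiv1$, $\mathcal M$ is the spherical maximal operator. By Stein \cite{St76} for $d\ge3$ and Bourgain \cite{B} for $d=2$, that operator is bounded on $L^p$ exactly when $p>d/(d-1)$. The linear theory has since been extended to higher codimension, for example to nondegenerate curves \cite{GOS} and to surfaces of half the ambient dimension \cite{HK}. For bilinear averages over the full sphere in $\R^{2d}$, a slicing argument of Jeong--Lee \cite{JL} gives the sharp range by a reduction to linear operators.

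Triangle averages were studied by Greenleaf--Iosevich \cite{GI} in connection with Falconer type problems, and bounds for fixed $t$ were obtained in \cite{GIKL,PS,IPS}. Palsson--Sovine \cite{PS} raised the problem of finding the range of \eqref{est-global} for the equilateral triangle. The conjectured answer is the square
\begin{equation}\label{square}
p,\,q>\frac d{d-1}
\end{equation}
dictated by the linear theory. Cook--Lyall--Magyar \cite{CLM} proved partial results in higher dimensions.

In the plane, H\"older's inequality and Bourgain's theorem give \eqref{est-global} for $1/p+1/q<1/2$. As far as we know, this has been the best available range. The lacunary analogue was treated by Christ--Zhou \cite{CZ}, and necessary conditions in the collinear case $v=-u$ were found by Bhojak--Choudhary--Shrivastava--Shuin \cite{BCSS}.

\bigskip

From now on $d=2$. We say that $(u,v)$ is \textit{transversal} if
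\begin{equation}\label{transv}
u\cdot(u-v)\neq0\quad\text{and}\quad v\cdot(u-v)\neq0 .
\end{equation}
For a triangle this means that neither base angle is a right angle. Every isosceles triangle with apex $0$, and in particular the equilateral one, satisfies \eqref{transv}. Our first result gives the range of \eqref{est-global} up to its boundary.

\begin{thm}\label{thm-global}
Let $u,v\in\R^2\setminus\{0\}$ satisfy \eqref{transv}, and let $1/r=1/p+1/q$. Then \eqref{est-global} holds if
\begin{equation}\label{range}
\frac2p+\frac1q<1\quad\text{and}\quad\frac1p+\frac2q<1 .
\end{equation}
If $u,v$ are linearly independent, then \eqref{est-global} fails whenever $\frac2p+\frac1q>1$ or $\frac1p+\frac2q>1$.
\end{thm}

Thus \eqref{square} is not the correct range in the plane. The correct one is the quadrilateral with vertices $(0,0)$, $(\frac12,0)$, $(\frac13,\frac13)$, $(0,\frac12)$. For $p=q$ the critical exponent is $3$, whereas \eqref{square} predicts $2$ and H\"older's inequality requires $p>4$. The positive part also applies to $v=-u$, but we do not claim that it is sharp there. Averaging over $O(2)$ gives the mean of two operators of the above form, so the same statement holds for it.

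The proof of Theorem \ref{thm-global} bears some resemblance to the strategy used by Ham--Ko \cite{HK} for surfaces of codimension $2$ in $\R^4$, which builds on \cite{BG,BCT}. They cut the surface into small pieces and show, by computing a determinant, that separated pieces are transversal. This gives a multilinear estimate of low order at exponents beyond the reach of the linear theory, which they interpolate with a linear $L^4$ estimate.

Here the two vertices $x+tRu$ and $x+tRv$ always run over separated arcs. So only the transversal term occurs, and no induction on scales is needed. In place of the multilinear restriction theorem we use a weighted bilinear estimate (Proposition \ref{prop-bil}), in which the function of higher frequency is measured in $L^2$ and the other one in $L^1$. We prove it by fixing one point of the second function, a familiar device in geometric work on circular means (see \cite{KW}). This leaves a two-parameter family of circles, and \eqref{transv} says that the associated Radon transform has nonvanishing rotational curvature. When $|u|=|v|$, these are the circles through a fixed point, which an inversion turns into lines.

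\subsection*{$L^p$ improving estimates}
Let $I=[1,2]$ and $\mathcal M_I(f,g)=\sup_{t\in I}|\mathcal T_t(f,g)|$. We now consider
\begin{equation}\label{est-local}
\|\mathcal M_I(f,g)\|_{L^r(\R^2)}\le C\|f\|_{L^p(\R^2)}\|g\|_{L^q(\R^2)},\qquad f,g\in C_c(\R^2).
\end{equation}
The local circular maximal operator maps $L^p$ to $L^r$ when $(1/p,1/r)$ is in the interior of the triangle with vertices $(0,0)$, $(\frac12,\frac12)$, $(\frac25,\frac15)$. This is due to Schlag \cite{Schlag}; see \cite{SS,Lee,LZ} for another proof and for the boundary.

Let $\mathcal W$ be the set of $(1/p,1/q,1/r)\in[0,\infty)^3$ such that
\begin{gather*}
\frac2p+\frac1q\le1,\qquad \frac1p+\frac2q\le1,\qquad \frac1r\le\frac1p+\frac1q\le\frac2r,\\
\frac3p+\frac1q\le1+\frac1r,\qquad \frac1p+\frac3q\le1+\frac1r .
\end{gather*}
It is the convex hull of $\mathrm O=(0,0,0)$ and
\begin{align*}
\mathrm P_1&=(\tfrac12,0,\tfrac12),& \mathrm P_2&=(0,\tfrac12,\tfrac12),& \mathrm P_3&=(\tfrac13,\tfrac13,\tfrac23),\\
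\mathrm Q_1&=(\tfrac25,0,\tfrac15),& \mathrm Q_2&=(0,\tfrac25,\tfrac15),& \mathrm Q_3&=(\tfrac13,\tfrac13,\tfrac13).
\end{align*}

\begin{thm}\label{thm-local}
Let $u,v\in\R^2\setminus\{0\}$ satisfy \eqref{transv}. Then \eqref{est-local} holds if $(1/p,1/q,1/r)$ is in the interior of $\mathcal W$. If $u,v$ are linearly independent, then \eqref{est-local} fails outside $\mathcal W$.
\end{thm}

The vertices $\mathrm P_3$ and $\mathrm Q_3$ are the ones that the linear theory does not see. Theorem \ref{thm-local} is false without \eqref{transv} (see Proposition \ref{nece-right}).

\begin{rmk}
We do not decide \eqref{est-global} on the two critical edges of \eqref{range}, nor \eqref{est-local} on the whole boundary of $\mathcal W$. We also do not determine the range for triangles with a right base angle, and we make no claim for $d\ge3$.
\end{rmk}

\subsection*{A geometric application}
The estimate behind Theorem \ref{thm-global} bounds from below the size of two sets which carry the bases of many triangles.

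\begin{cor}\label{cor-geo}
Let $u,v$ be as in Theorem \ref{thm-global}, let $F,G\subset\R^2$ be open sets of finite measure, and let $0<\alpha<1$. Let $X$ be the set of $x$ such that, for some $t>0$, the rotations $R$ with $x+tRu\in F$ and $x+tRv\in G$ have measure greater than $\alpha$. Then, for every $\epsilon>0$,
\[
|F|\,|G|\ge c_\epsilon\,\alpha^{3+\epsilon}|X|^2 .
\]
If $u,v$ are linearly independent, the exponent $3$ cannot be lowered.
\end{cor}

Applying Bourgain's theorem to $F$ and $G$ separately gives only $\alpha^{4+\epsilon}$.

\subsection*{Organization of the paper}
In Section \ref{sec:pre} we reduce both theorems to level set estimates and record the linear bounds we need. Section \ref{sec:bil} contains the bilinear estimate. The positive parts of Theorems \ref{thm-global} and \ref{thm-local} are proved in Sections \ref{sec:global} and \ref{sec:local}. The counterexamples are in Section \ref{sec:nece}. Implicit constants may depend on $u$, $v$ and the exponents.

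\section{Proof of Theorem \ref{thm-global}: Preliminaries}\label{sec:pre}

Let $R_s$ be the rotation by the angle $s$. We fix a small constant $c>0$ depending only on $u,v$, to be chosen in Section \ref{sec:bil}, and we set $C_0=10(1+|u|+|v|)$.

Take a finite smooth partition of unity $\{\chi\}$ on $\R/2\pi\Z$, with each $\chi\ge0$ supported in an arc of length $c$. For $w\in\{u,v\}$, let
\[
A^w_tf(x)=\int f(x+tR_sw)\,\chi(s)\,ds .
\]
If $0\le f,g\le1$, then
\begin{equation}\label{min}
\mathcal T_t(f,g)\le\sum_\chi\min\{A^u_tf,\,A^v_tg\}.
\end{equation}
So we may fix one $\chi$. Rotating $u$ and $v$ by the same angle preserves \eqref{transv}, so we may also assume $\supp\chi\subset[-c,c]$. Define
\[
\mathfrak M(f,g)=\sup_{t>0}\min\{A^u_tf,A^v_tg\},\qquad
\mathfrak M_I(f,g)=\sup_{t\in I}\min\{A^u_tf,A^v_tg\}.
\]
Both theorems will be deduced from the following.

\begin{prop}\label{prop-level}
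Let $u,v$ satisfy \eqref{transv}. Let $f,g\in C_c(\R^2)$ with $0\le f,g\le1$, and let $0<\alpha,\epsilon<1$. Then
\begin{align}
|\{\mathfrak M(f,g)>\alpha\}|&\le C_\epsilon\,\alpha^{-\frac32-\epsilon}\big(\|f\|_1\|g\|_1\big)^{\frac12},\label{level-global}\\
|\{\mathfrak M_I(f,g)>\alpha\}|&\le C_\epsilon\,\alpha^{-3-\epsilon}\big(\|f\|_1\|g\|_1\big)^{1-\frac\epsilon2}.\label{level-local}
\end{align}
\end{prop}

\subsubsection*{Frequency decomposition}
We use a reproducing formula with compactly supported kernels, in the spirit of \cite{Ry}. For a function $\phi$ on $\R^2$ write $\phi_k=4^k\phi(2^k\cdot)$. Choose $\varphi\in C_c^\infty(B(0,c))$ with $\int\varphi=1$, and put $m=\widehat\varphi$ and $\widetilde m=m(2\,\cdot)$. Define $\Phi,\psi,\zeta\in C_c^\infty(\R^2)$ by
\[
\widehat\Phi=3m^2-2m^3,\qquad \widehat\psi=m-\widetilde m,\qquad
\widehat\zeta=3(m+\widetilde m)-2(m^2+m\widetilde m+\widetilde m^2).
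\]
Then $\int\Phi=1$, $\int\psi=\int\zeta=0$, and $\Phi_k-\Phi_{k-1}=\psi_k*\zeta_k$. The functions $\Phi$, $\psi$ and $\psi*\zeta$ are supported in $B(0,6c)$. For $k\in\Z$, set
\[
f_{k,0}=\Phi_k*f,\qquad f_{k,j}=\psi_{k+j}*\zeta_{k+j}*f\quad(j\ge1).
\]
If $f\in C_c(\R^2)$, then $f=\sum_{j\ge0}f_{k,j}$ uniformly, for each $k$. We also have
\begin{equation}\label{LP}
\sum_{k\in\Z}\|\zeta_k*f\|_p^p\lesssim\|f\|_p^p,\qquad 2\le p<\infty .
\end{equation}
For $p=2$ this is Plancherel's theorem, since $|\widehat\zeta(\xi)|\lesssim\min\{|\xi|,|\xi|^{-1}\}$. The other cases follow by interpolation with the trivial $L^\infty$ bound.

Let $M$ denote the Hardy--Littlewood maximal operator. Since $\Phi$ is bounded and compactly supported,
\begin{equation}\label{low}
\sup_{t\in2^{-k}I}|A^w_tf_{k,0}(x)|\lesssim 4^k\int_{B(x,C_02^{-k})}|f|\lesssim Mf(x).
\end{equation}

\subsubsection*{A linear estimate}
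Let $P_i$, $i\ge0$, be the usual inhomogeneous Littlewood--Paley projections.

\begin{thm}[Mockenhaupt--Seeger--Sogge \cite{MSS}]\label{thm-MSS}
For $i\ge0$,
\[
\big\|\sup_{t\in I}|A^w_tP_ih|\big\|_4\lesssim2^{-i/10}\|h\|_4 .
\]
\end{thm}

This is the standard consequence of their local smoothing estimate in $L^4$, which loses $\frac18+\epsilon$ derivatives. Indeed, the multiplier of $A^w_t$ is $\sum_\pm e^{\pm it|w||\xi|}a_\pm(t\xi)$ with symbols $a_\pm$ of order $-\frac12$, and Sobolev embedding in $t$ costs $\frac14$ of a derivative. Any positive decay would suffice for us.

\begin{lem}\label{lem-lin}
For $j\ge0$,
\[
\Big\|\sup_{k\in\Z}\,\sup_{t\in2^{-k}I}|A^w_tf_{k,j}|\Big\|_4\lesssim2^{-j/10}\|f\|_4 .
\]
\end{lem}

\begin{proof}
For $j=0$ use \eqref{low}. Let $j\ge1$. Since $\psi$ is smooth and has mean zero, $\|\widetilde P_i\psi_j\|_1\lesssim2^{-|i-j|}$, where $\widetilde P_i$ is a fattened projection with $P_i\widetilde P_i=P_i$. Summing Theorem \ref{thm-MSS} over $i$ gives
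\[
\big\|\sup_{t\in I}|A^w_t(\psi_j*h)|\big\|_4\lesssim2^{-j/10}\|h\|_4 .
\]
We rescale this to $t\in2^{-k}I$ and take $h=\zeta_{k+j}*f$. We then bound the supremum over $k$ by the $\ell^4$ norm and apply \eqref{LP}.
\end{proof}

\subsubsection*{Decomposition of the level sets}
Let $f,g,\alpha$ be as in Proposition \ref{prop-level}, and put
\[
\alpha_j=\frac{\alpha}{2(1+j)^2},\qquad\text{so that}\quad\sum_{j\ge0}\alpha_j<\alpha .
\]
For $j,l\ge0$ and $k\in\Z$, let $E^k_{j,l}$ be the set of $x$ for which there is $t\in2^{-k}I$ with
\[
|A^u_tf_{k,j}(x)|\ge\alpha_j\quad\text{and}\quad|A^v_tg_{k,l}(x)|\ge\alpha_l .
\]
Let $E_{j,l}=\bigcup_kE^k_{j,l}$. Then
\begin{equation}\label{cover}
\{\mathfrak M(f,g)>\alpha\}\subset\bigcup_{j,l\ge0}E_{j,l},\qquad
\{\mathfrak M_I(f,g)>\alpha\}\subset\bigcup_{j,l\ge0}E^0_{j,l}.
\end{equation}
Since $\|f\|_4^4\le\|f\|_1$, Lemma \ref{lem-lin} gives $|E_{j,l}|\lesssim\alpha_j^{-4}2^{-2j/5}\|f\|_1$. In the same way $|E_{j,l}|\lesssim\alpha_l^{-4}2^{-2l/5}\|g\|_1$. Taking the geometric mean, we obtain
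\begin{equation}\label{decay}
|E_{j,l}|\lesssim\alpha_n^{-4}\,2^{-n/5}\big(\|f\|_1\|g\|_1\big)^{\frac12},\qquad n=\max\{j,l\}.
\end{equation}
This bound decays in $n$ but has the wrong power of $\alpha$. The estimate in the next section has the right power of $\alpha$ but no decay.

\section{A bilinear estimate}\label{sec:bil}

In this section we prove the following.

\begin{prop}\label{prop-bil}
Suppose that $v\cdot(u-v)\ne0$ and that $c$ is sufficiently small. Let $k\in\Z$, $j\ge1$ and $0\le l\le j$. For $h\in L^2(\R^2)$ and locally integrable $g\ge0$,
\begin{equation}\label{bil}
\begin{aligned}
\int\sup_{t\in2^{-k}I}\Big(\big|A^u_t(\psi_{k+j}*h)(x)\big|^2\,&\big|A^v_tg_{k,l}(x)\big|\Big)\,dx\\
&\lesssim4^k\iint_{|a-b|\le C_02^{-k}}|h(a)|^2g(b)\,da\,db .
\end{aligned}
\end{equation}
The implicit constant is independent of $j,k,l$.
\end{prop}

We need the $L^2$ regularity theorem for Radon transforms with nonvanishing rotational curvature; see \cite{PhS} and \cite[Chapter XI, \S3]{Stein}.

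\begin{thm}\label{thm-radon}
Let $\mathbf a\in C_c^\infty(\R^2\times\R^2)$, and let $\Psi$ be a smooth real valued function near $\supp\mathbf a$. Suppose that
\[
J(\Psi)=\det\begin{pmatrix}0&(\nabla_y\Psi)^\intercal\\ \nabla_x\Psi&\partial_x\partial_y\Psi\end{pmatrix}\neq0
\quad\text{on }\ \supp\mathbf a\cap\{\Psi=0\}.
\]
Then $H\mapsto\int\mathbf a(x,y)\,\delta(\Psi(x,y))H(y)\,dy$ is bounded from $L^2_{-1/2}(\R^2)$ to $L^2(\R^2)$. The bound is uniform over compact smooth families of pairs $(\mathbf a,\Psi)$ satisfying the hypothesis.
\end{thm}

Here $L^2_s$ is the Sobolev space. The theorem is usually stated as a bound from $L^2$ to $L^2_{1/2}$. The form above follows by applying that statement to the adjoint, which satisfies the same hypothesis.

Choose $C_1=C_1(v)$ such that, for all small $c$, every point $y$ within distance $6c$ of $\{tR_sv:t\in I,\ |s|\le c\}$ satisfies
\begin{equation}\label{sector}
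\frac34\le\frac{|y|}{|v|}\le\frac94,\qquad\Big|\frac y{|y|}-\frac v{|v|}\Big|\le C_1c .
\end{equation}
Let $\eta\in C_c^\infty(\R^2)$ be nonnegative, equal to $1$ on the set \eqref{sector}, and supported where $\frac12\le|y|/|v|\le3$ and $\big|y/|y|-v/|v|\big|\le2C_1c$.

For $b\in\R^2$, $|\tau|\le1/4$, and smooth $\sigma$ supported in $[-c,c]$, define
\[
\mathcal R_{b,\tau}[\sigma]H(x)=\eta(b-x)\int H\Big(x+\Big(\frac{|b-x|}{|v|}+\tau\Big)R_su\Big)\sigma(s)\,ds .
\]
For $\tau=0$, this averages $H$ over the first arc, with the dilation chosen so that the circle carrying the second arc passes through $b$.

\begin{lem}\label{lem-transv}
Suppose that $v\cdot(u-v)\ne0$ and that $c$ is sufficiently small. Then
\[
\|\mathcal R_{b,\tau}[\sigma]H\|_2\le C_\sigma\|H\|_{L^2_{-1/2}}
\]
uniformly in $b\in\R^2$ and $|\tau|\le1/4$.
\end{lem}

\begin{proof}
By translation we may fix $b$. Using polar coordinates centered at $x$, we see that $\mathcal R_{b,\tau}[\sigma]$ has the form in Theorem \ref{thm-radon} with
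\[
\Psi(x,y)=|y-x|-|u|\Big(\frac{|b-x|}{|v|}+\tau\Big).
\]
The amplitude can be taken independent of $\tau$ and supported where $|y-x|\sim|b-x|\sim1$. Put
\[
\omega=\frac{y-x}{|y-x|},\qquad\widetilde\omega=\frac{b-x}{|b-x|},
\]
and let $\omega^\perp$ be a unit vector orthogonal to $\omega$. Then
\[
\nabla_y\Psi=\omega,\qquad\nabla_x\Psi=-\omega+\frac{|u|}{|v|}\,\widetilde\omega,\qquad
\partial_x\partial_y\Psi=-\frac{\omega^\perp(\omega^\perp)^\intercal}{|y-x|}.
\]
Computing the determinant in the basis $\omega,\omega^\perp$, we get
\[
|y-x|\,J(\Psi)=\omega\cdot\nabla_x\Psi=\frac{|u|}{|v|}\,\omega\cdot\widetilde\omega-1 .
\]
On the support of the amplitude, $\omega=u/|u|+O(c)$ and $\widetilde\omega=v/|v|+O(c)$. Hence
\[
|y-x|\,J(\Psi)=\frac{v\cdot(u-v)}{|v|^2}+O(c),
\]
which is bounded away from zero if $c$ is small. Theorem \ref{thm-radon} now applies, uniformly in $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-bil}]
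By scaling we may assume $k=0$. We have $g_{0,l}=\kappa*g$, where $|\kappa|\lesssim4^l$ and $\supp\kappa\subset B(0,6c2^{-l})$. Thus
\[
|A^v_tg_{0,l}(x)|\le\int g(b)\int|\kappa(x+tR_sv-b)|\,\chi(s)\,ds\,db .
\]
The inner integrand is nonzero only for $s$ in a set of measure $O(2^{-l})$, so the inner integral is $O(2^l)$. If it is nonzero, then $b-x$ is within $6c2^{-l}$ of $tR_sv$ for some $|s|\le c$. In that case $\eta(b-x)=1$ and, provided $c\le|v|/24$,
\[
t-\frac{|b-x|}{|v|}\in J_l:=\big[-2^{-l-2},\,2^{-l-2}\big].
\]
For $\tau\in J_l$, set
\[
V_b(x,\tau)=\mathcal R_{b,\tau}[\chi](\psi_j*h)(x).
\]
This equals $\eta(b-x)A^u_t(\psi_j*h)(x)$ with $t=|b-x|/|v|+\tau$. It follows that
\begin{equation}\label{pin}
\sup_{t\in I}\Big(|A^u_t(\psi_j*h)(x)|^2\,|A^v_tg_{0,l}(x)|\Big)\lesssim2^l\int g(b)\sup_{\tau\in J_l}|V_b(x,\tau)|^2\,db .
\end{equation}

Now fix $b$. Because of the supports of $\eta$ and $\psi_j$, the function $V_b$ does not change if we replace $h$ by $h^b=h\mathbf 1_{B(b,C_0)}$. Moreover,
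\[
\partial_\tau V_b=\sum_{i=1}^2\mathcal R_{b,\tau}[\sigma_i]\big(\partial_i\psi_j*h^b\big),\qquad\sigma_i(s)=(R_su)_i\,\chi(s).
\]
Since $|\widehat\psi(\xi)|\lesssim\min\{|\xi|,|\xi|^{-1}\}$, Plancherel's theorem gives
\[
\|\psi_j*h^b\|_{L^2_{-1/2}}\lesssim2^{-j/2}\|h^b\|_2,\qquad
\|\partial_i\psi_j*h^b\|_{L^2_{-1/2}}\lesssim2^{j/2}\|h^b\|_2 .
\]
By Lemma \ref{lem-transv}, we therefore have
\begin{equation}\label{V}
\|V_b(\cdot,\tau)\|_2^2\lesssim2^{-j}\|h^b\|_2^2,\qquad\|\partial_\tau V_b(\cdot,\tau)\|_2^2\lesssim2^j\|h^b\|_2^2
\end{equation}
for every $\tau\in J_l$.

Since $l\le j$, the interval $J_l$ has length at least $2^{-j-1}$. The fundamental theorem of calculus on subintervals of that length gives
\[
\sup_{\tau\in J_l}|V_b(x,\tau)|^2\lesssim2^j\int_{J_l}|V_b(x,\tau)|^2\,d\tau+2^{-j}\int_{J_l}|\partial_\tau V_b(x,\tau)|^2\,d\tau .
\]
Integrating in $x$ and using \eqref{V}, we obtain
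\[
\int\sup_{\tau\in J_l}|V_b(x,\tau)|^2\,dx\lesssim|J_l|\,\|h^b\|_2^2\lesssim2^{-l}\int_{B(b,C_0)}|h(a)|^2\,da .
\]
The factor $2^{-l}$ cancels the factor $2^l$ in \eqref{pin}, and \eqref{bil} follows.
\end{proof}

Under \eqref{transv}, we fix $c$ so small that Proposition \ref{prop-bil} holds both as stated and with $u$ and $v$ interchanged.

\section{Proof of Theorem \ref{thm-global}}\label{sec:global}

We first prove \eqref{level-global}, and then pass to the strong type estimate. The unboundedness assertion is proved in Section \ref{sec:nece}.

\begin{proof}[Proof of \eqref{level-global}]
We may assume that $f$ and $g$ are not identically zero. We claim that
\begin{equation}\label{claim-global}
|E_{j,l}|\lesssim\alpha_n^{-\frac32}\big(\|f\|_1\|g\|_1\big)^{\frac12},\qquad n=\max\{j,l\}.
\end{equation}

If $n=0$, then by \eqref{low} both $Mf$ and $Mg$ are $\gtrsim\alpha$ on $E_{0,0}$. So $|E_{0,0}|\lesssim\alpha^{-1}\min\{\|f\|_1,\|g\|_1\}$, which implies \eqref{claim-global}.

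Let $n\ge1$. By symmetry we may assume $n=j\ge l$. For $\beta>0$, let
\[
\Omega=\{Mg>\beta\},\qquad\text{so that}\quad|\Omega|\lesssim\beta^{-1}\|g\|_1 .
\]
Let $g^{(k)}$ be the restriction of $g$ to the union of the balls $B(x,C_02^{-k})$ with $x\notin\Omega$. If $x\notin\Omega$ and $t\in2^{-k}I$, then $A^v_tg_{k,l}(x)$ does not change when $g$ is replaced by $g^{(k)}$. A ball $B(a,C_02^{-k})$ that meets this union is contained in $B(x,3C_02^{-k})$ for some $x\notin\Omega$. Hence
\[
4^k\int_{B(a,C_02^{-k})}g^{(k)}(b)\,db\lesssim\beta\qquad\text{for all }a\in\R^2 .
\]
We apply Proposition \ref{prop-bil} with $h=\zeta_{k+j}*f$ and with $g^{(k)}$ in place of $g$. By Chebyshev's inequality,
\[
\alpha_j^2\alpha_l\,|E^k_{j,l}\setminus\Omega|\lesssim\beta\,\|\zeta_{k+j}*f\|_2^2 .
\]
We sum over $k$, using \eqref{LP} and $\|f\|_2^2\le\|f\|_1$. Since $\alpha_l\ge\alpha_j=\alpha_n$, we get
\[
|E_{j,l}|\lesssim\beta^{-1}\|g\|_1+\beta\,\alpha_n^{-3}\|f\|_1 .
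\]
The choice $\beta=(\alpha_n^3\|g\|_1/\|f\|_1)^{1/2}$ proves \eqref{claim-global}.

Now take the geometric mean of \eqref{claim-global} and \eqref{decay}, with weight $2\epsilon/5$ on the latter. This gives
\[
|E_{j,l}|\lesssim\alpha_n^{-\frac32-\epsilon}\,2^{-\frac{2\epsilon n}{25}}\big(\|f\|_1\|g\|_1\big)^{\frac12}.
\]
There are $2n+1$ pairs $(j,l)$ with $\max\{j,l\}=n$, and $\alpha_n^{-1}=2(1+n)^2\alpha^{-1}$. So the sum over $j,l$ converges, and \eqref{level-global} follows from \eqref{cover}.
\end{proof}

\begin{proof}[Proof of the inequality in Corollary \ref{cor-geo}]
By \eqref{min} and \eqref{level-global},
\[
|\{\mathcal M(f,g)>\alpha\}|\lesssim\alpha^{-\frac32-\epsilon}\big(\|f\|_1\|g\|_1\big)^{\frac12}
\]
for $f,g\in C_c(\R^2)$ with values in $[0,1]$. Let $f$ and $g$ increase to $\mathbf 1_F$ and $\mathbf 1_G$. By monotone convergence,
\begin{equation}\label{open}
|\{\mathcal M(\mathbf 1_F,\mathbf 1_G)>\alpha\}|\lesssim\alpha^{-\frac32-\epsilon}\big(|F||G|\big)^{\frac12}.
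\end{equation}
The set on the left is $X$, and $\epsilon>0$ is arbitrary.
\end{proof}

We say that a bisublinear operator $T$ is of restricted weak type at $(1/p,1/q,1/r)$ if
\begin{equation}\label{rwt}
\alpha\,|\{|T(\mathbf 1_F,\mathbf 1_G)|>\alpha\}|^{\frac1r}\le C|F|^{\frac1p}|G|^{\frac1q}
\end{equation}
for all $\alpha>0$ and all sets $F,G$ of finite measure. Taking geometric means shows that these points form a convex set. We use the bilinear Marcinkiewicz theorem in the following form.

\begin{thm}[{\cite[Corollary 1.1]{GLLZ}}]\label{thm-marc}
Let $T$ be a bisublinear operator defined on simple functions. Suppose that $T$ is of restricted weak type at three points whose projections $(1/p,1/q)$ are not collinear. Then $T$ is bounded from $L^p\times L^q$ to $L^r$ at every point of the open triangle spanned by these points that satisfies $1/r\le1/p+1/q$. The bound depends only on the exponents and the constants in \eqref{rwt}.
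\end{thm}

\begin{proof}[Proof of \eqref{est-global} in the range \eqref{range}]
Let $M_\circ$ be the circular maximal operator. We have
\begin{equation}\label{linear}
\mathcal M(f,g)\le\|g\|_\infty M_\circ|f|,\qquad\mathcal M(f,g)\le\|f\|_\infty M_\circ|g| .
\end{equation}
So the cases $p=\infty$ and $q=\infty$ follow from Bourgain's theorem \cite{B}.

For the other cases, let $T(f,g)=\max_{t\in\Lambda}|\mathcal T_t(f,g)|$, where $\Lambda\subset(0,\infty)$ is finite. This operator is defined almost everywhere on simple functions. By outer regularity, it is enough to check \eqref{rwt} for open $F$ and $G$. We may also assume $\alpha<1$.

By \eqref{linear}, $T$ is of restricted weak type at $\mathrm O$, and at points arbitrarily close to $\mathrm P_1$ and $\mathrm P_2$. By \eqref{open}, it is of restricted weak type at
\[
\Big(\frac1{3+2\epsilon},\ \frac1{3+2\epsilon},\ \frac2{3+2\epsilon}\Big),
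\]
which tends to $\mathrm P_3$ as $\epsilon\to0$. All these points lie in the plane $1/r=1/p+1/q$, and the constants are independent of $\Lambda$. By convexity, \eqref{rwt} holds throughout the open quadrilateral $\mathrm O\mathrm P_1\mathrm P_3\mathrm P_2$. Theorem \ref{thm-marc} then gives the strong type estimate there, uniformly in $\Lambda$.

Finally, for $f,g\in C_c(\R^2)$ we majorize $|f|$ and $|g|$ by simple functions of comparable norms, and we let $\Lambda$ increase to the set of positive rationals. This gives \eqref{est-global}.
\end{proof}

\section{Proof of Theorem \ref{thm-local}}\label{sec:local}

At a single scale, Proposition \ref{prop-bil} can be applied without removing an exceptional set.

\begin{proof}[Proof of \eqref{level-local}]
We claim that
\begin{equation}\label{claim-local}
|E^0_{j,l}|\lesssim\alpha_n^{-3}\,\|f\|_1\|g\|_1,\qquad n=\max\{j,l\}.
\end{equation}
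If $n=0$, then \eqref{low} and Chebyshev's inequality give
\[
\alpha^2|E^0_{0,0}|\lesssim\int\Big(\int_{B(x,C_0)}f\Big)\Big(\int_{B(x,C_0)}g\Big)\,dx\lesssim\|f\|_1\|g\|_1 .
\]
If $n=j\ge1$, then Proposition \ref{prop-bil} with $k=0$ and $h=\zeta_j*f$ gives
\[
\alpha_j^2\alpha_l\,|E^0_{j,l}|\lesssim\|\zeta_j*f\|_2^2\,\|g\|_1\lesssim\|f\|_1\|g\|_1 .
\]
The case $n=l\ge1$ is symmetric, so \eqref{claim-local} holds.

We take the geometric mean of \eqref{claim-local} and \eqref{decay}, with weight $\epsilon$ on the latter, and obtain
\[
|E^0_{j,l}|\lesssim\alpha_n^{-3-\epsilon}\,2^{-\frac{\epsilon n}5}\big(\|f\|_1\|g\|_1\big)^{1-\frac\epsilon2}.
\]
Summing over $j,l$ and using \eqref{cover} proves \eqref{level-local}.
\end{proof}

\begin{proof}[Proof of \eqref{est-local} in the interior of $\mathcal W$]
We first check the list of vertices. Write $(y,z)=(1/p,1/q)$. The set $\mathcal W$ lies over the quadrilateral with vertices $(0,0)$, $(\frac12,0)$, $(\frac13,\frac13)$, $(0,\frac12)$. It is bounded above by the graph of $y+z$ and below by the graph of
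\[
\max\big\{\tfrac12(y+z),\ 3y+z-1,\ y+3z-1\big\}.
\]
The latter function is affine on each of the three pieces cut out by the segments joining $(\frac13,\frac13)$ to $(\frac25,0)$ and to $(0,\frac25)$. Evaluating the two functions at the corners of these pieces gives $\mathrm O$, $\mathrm P_i$ and $\mathrm Q_i$, $i=1,2,3$.

Let $T$ be as in Section \ref{sec:global}, now with $\Lambda\subset I$. Let $\mathcal S$ be the convex set of points at which \eqref{rwt} holds uniformly in $\Lambda$. By Section \ref{sec:global}, the closure of $\mathcal S$ contains $\mathrm O,\mathrm P_1,\mathrm P_2,\mathrm P_3$. By the local version of \eqref{linear} and Schlag's theorem \cite{Schlag}, it contains $\mathrm Q_1$ and $\mathrm Q_2$. By \eqref{min}, \eqref{level-local} and monotone convergence, $\mathcal S$ contains
\[
\Big(\frac{1-\epsilon/2}{3+\epsilon},\ \frac{1-\epsilon/2}{3+\epsilon},\ \frac1{3+\epsilon}\Big),
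\]
which tends to $\mathrm Q_3$ as $\epsilon\to0$.

Hence the closure of $\mathcal S$ contains $\mathcal W$. Since $\mathcal S$ is convex, it contains the interior of $\mathcal W$. Each interior point satisfies $1/r<1/p+1/q$, and it is the center of a small triangle in $\mathcal S$ on which $1/r$ is constant. We apply Theorem \ref{thm-marc} to this triangle and let $\Lambda$ increase to $I\cap\mathbb Q$.
\end{proof}

\section{Necessary conditions}\label{sec:nece}

In this section we prove the negative assertions in Theorems \ref{thm-global} and \ref{thm-local} and in Corollary \ref{cor-geo}. Since $\mathcal M_I\le\mathcal M$, it is enough to consider $\mathcal M_I$.

We test \eqref{est-local} on indicator functions. This is permissible because the sets below have continuous majorants of comparable norms. Throughout, $\rho>0$ is small and $C$ is a large constant depending on $u,v$. We repeatedly use that
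\begin{equation}\label{taylor}
|R_sw-w|\lesssim\rho,\qquad|(R_sw-w)\cdot w|\lesssim\rho^2\qquad\text{for }|s|\le\rho,\ w\in\{u,v\}.
\end{equation}

\begin{prop}\label{nece}
Let $u,v$ be linearly independent and satisfy \eqref{transv}. Then \eqref{est-local} holds only if $(1/p,1/q,1/r)\in\mathcal W$.
\end{prop}

\begin{proof}
By the symmetry between $(u,p)$ and $(v,q)$, there are four inequalities to prove. Parts (b)--(d) are modeled on the usual examples for the circular maximal function \cite{Schlag,SS}. Let $L=\R(u-v)$ and
\[
G=\{b:|b|\le C,\ \dist(b,L)\le C\rho\},\qquad\text{so that}\quad|G|\lesssim\rho .
\]

\smallskip

\noindent(a) $\frac2p+\frac1q\le1$: We take a periodic stack of Knapp rectangles inside $G$, namely
\[
F=\{a\in G:\dist(a\cdot u,\rho\Z)\le C\rho^2\}.
\]
Since $u\cdot(u-v)\neq0$, each line parallel to $L$ meets $F$ in a set of length $O(\rho)$. Hence $|F|\lesssim\rho^2$.

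Consider the points
\[
x=-t_0u+z(u-v),\qquad\tfrac54\le t_0\le\tfrac74,\quad|z|\le1 .
\]
They fill a set of measure $\sim1$, because $u,v$ are linearly independent. For each such $x$, both $x+t_0u$ and $x+t_0v$ lie on $L$. Choose $t\in[t_0,t_0+\rho|u|^{-2}]\subset I$ such that $(x+tu)\cdot u\in\rho\Z$. By \eqref{taylor}, we have $x+tR_su\in F$ and $x+tR_sv\in G$ whenever $|s|\le\rho$.

Thus $\mathcal M_I(\mathbf 1_F,\mathbf 1_G)\gtrsim\rho$ on a set of measure $\sim1$, and \eqref{est-local} implies $\rho\lesssim\rho^{2/p+1/q}$. Letting $\rho\to0$ proves (a). Here $|F||G|\lesssim\rho^3$, so the same example shows that the exponent $3$ in Corollary \ref{cor-geo} is optimal.

\smallskip

\noindent(b) $\frac3p+\frac1q\le1+\frac1r$: Keep $G$, and let
\[
F=\{a:|a|\le C\rho,\ |a\cdot u|\le C\rho^2\}.
\]
Let $x=-tu+z$ with $t\in I$, $z\perp u$ and $|z|\le\rho$. For $|s|\le\rho$, \eqref{taylor} gives
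\[
x+tR_su=z+t(R_su-u)\in F,\qquad x+tR_sv=t(v-u)+O(\rho)\in G .
\]
These $x$ fill a set of measure $\sim\rho$, and $|F|\lesssim\rho^3$. Hence $\rho^{1+1/r}\lesssim\rho^{3/p+1/q}$.

\smallskip

\noindent(c) $\frac1p+\frac1q\le\frac2r$: Let $f$ and $g$ be the indicator functions of the $\rho$-neighborhoods of the circles centered at $0$ of radii $|u|$ and $|v|$. Then $\mathcal T_1(f,g)=1$ on $B(0,\rho)$, so $\rho^{2/r}\lesssim\rho^{1/p+1/q}$.

\smallskip

\noindent(d) $\frac1r\le\frac1p+\frac1q$: Let $f=g=\mathbf 1_{B(0,1/\rho)}$. Then $\mathcal T_1(f,g)=1$ on $B(0,1/(2\rho))$, so $\rho^{-2/r}\lesssim\rho^{-2/p-2/q}$.
\end{proof}

Finally, we show that the transversality assumption cannot be removed from Theorem \ref{thm-local}.

\begin{prop}\label{nece-right}
Let $u,v\in\R^2\setminus\{0\}$ satisfy $v\cdot(u-v)=0$. Then \eqref{est-local} holds only if
\[
\frac4p+\frac3q\le1+\frac3r .
\]
In particular, it fails in a neighborhood of $\mathrm Q_3$.
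\end{prop}

\begin{proof}
Let $t_0=3/2$ and
\begin{align*}
F&=\big\{a:|a-t_0u|\le C\rho,\ \big||a|^2-t_0^2|u|^2\big|\le C\rho^3\big\},\\
G&=\big\{b:|b-t_0v|\le C\rho,\ |(b-t_0v)\cdot v|\le C\rho^2\big\}.
\end{align*}
Then $|F|\lesssim\rho^4$ and $|G|\lesssim\rho^3$. Let $x=-\tau u+z$ with $|\tau|\le\rho$, $z\perp u$ and $|z|\le\rho^2$. Take $t=t_0+\tau$ and $|s|\le\rho$.

For the first vertex, we have
\[
x+tR_su=t_0R_su+e,\qquad e=\tau(R_su-u)+z .
\]
Here $|e|\lesssim\rho^2$ and $|e\cdot R_su|\lesssim\rho^3$, so $x+tR_su\in F$. For the second vertex,
\[
x+tR_sv-t_0v=\tau(v-u)+z+t(R_sv-v).
\]
Since $(v-u)\cdot v=0$, \eqref{taylor} shows that $x+tR_sv\in G$.

The points $x$ fill a set of measure $\sim\rho^3$. Therefore $\rho^{1+3/r}\lesssim\rho^{4/p+3/q}$, and the claim follows by letting $\rho\to0$.
\end{proof}

\end{document}
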